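\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathcal{R}}
\newcommand{\Sr}{\mathcal{S}}
\newcommand{\ctx}{\mathcal{C}}
\newcommand{\bb}{\mathbf{p}}
\newcommand{\strongb}{\mathbf{sp}}
\newcommand{\weakb}{\mathbf{wp}}
\newcommand{\ts}[1]{\xrightarrow{#1}}
\newcommand{\red}{\longmapsto}
\newcommand{\ok}{\mathsf{ok}}
\newcommand{\nat}{\mathsf{nat}}
\newcommand{\fst}{\mathsf{fst}}
\newcommand{\snd}{\mathsf{snd}}
\newcommand{\ifz}[3]{\mathsf{ifz}~#1~\mathsf{then}~#2~\mathsf{else}~#3}
\newcommand{\LaV}{\Lambda V}
\newcommand{\LaN}{\Lambda N}
\newcommand{\LaS}{\Lambda N^{;}}
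\newcommand{\eqdef}{\triangleq}

\title{Up-to-expansion-and-context is unsound\\ for applicative bisimilarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Whether applicative bisimilarity supports reasoning \emph{up to
  context} has been asked since the 1990s. In practice the technique is
  used together with expansion or strong bisimilarity, which serve to
  expose a common context. We show that in this form it is unsound.
  In the pure call-by-value $\lambda$-calculus we exhibit two pairs of
  values that form a bisimulation up to expansion and context, and are
  not contained in bisimilarity. The same terms refute
  up-to-strong-bisimilarity-and-context, and they also work in the lazy
  $\lambda$-calculus with a convergence test and in PCF, by name or by
  value. In all these calculi, and in the pure lazy $\lambda$-calculus
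  too, up-to-context is contained in no compatible function for weak
  applicative bisimilarity. Finally we give a small deterministic
  language where applicative bisimilarity is a congruence and
  up-to-context is unsound on its own.
\end{abstract}

\section{Introduction}
\label{s:intro}

Abramsky's applicative bisimilarity~\cite{Abr90} is the simplest
coinductive equivalence for higher-order programs. Two functions are
compared by applying both to the same argument. Howe's
method~\cite{How96} shows that it is a congruence in many languages,
and in the usual deterministic ones it coincides with contextual
equivalence.

To make a bisimulation proof manageable one relies on \emph{up-to
techniques}~\cite{San98,PS12}. Among them, \emph{up-to-context} allows
one to erase a context that is common to two derivatives. A common
context is seldom there from the start, so the derivatives are first
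rewritten. Rewriting with weak bisimilarity is unsound~\cite{SM92}. One
uses instead strong bisimilarity $\sim$, or the \emph{expansion}
preorder $\gtrsim$~\cite{AH92,SM92}, which replaces a term with an
equivalent one that is at least as fast. Writing $\ctx(\R)$ for the
closure of a relation $\R$ under contexts, the resulting techniques are
\begin{equation}
  \label{e:techniques}
  \R\mapsto{\gtrsim}\;\ctx(\R)\;{\lesssim}
  \qquad\text{and}\qquad
  \R\mapsto{\sim}\;\ctx(\R)\;{\sim}\enspace.
\end{equation}
They are standard tools for CCS and the $\pi$-calculus~\cite{SW01,PS12}.

For applicative bisimilarity, the question of up-to-context goes back
to Lassen~\cite{Las98a,Las98b}, who proved restricted forms of it
sound; Sands~\cite{Sands98} obtained related rules for cost-sensitive
preorders. The general question is listed as open
in~\cite{PS19,BLP19,MPS21}. It has motivated other notions of
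bisimulation, in which functions are applied to \emph{related}
arguments: those of Koutavas and Wand~\cite{KW06}, logical
bisimulations~\cite{SKS07,KM14}, and environmental
bisimulations~\cite{SKS11}. Madiot, Pous and Sangiorgi~\cite{MPS21}
translate environmental bisimilarity to a first-order labelled
transition system (LTS), and prove that up-to-context is then below the
\emph{companion}~\cite{Pou16}. It can thus be freely combined with all
compatible techniques, which gives in particular the
functions~\eqref{e:techniques}. The price is a quantification over all
arguments that can be built from the terms under test. Koutavas, Levy
and Sumii~\cite{KLS11} showed that this price must be paid in the
presence of local state, names or type abstraction, where applicative
bisimilarity itself is unsound. For pure languages one could hope that
only a proof was missing.

We show that this hope fails. Our results are as follows.
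\begin{enumerate}
\item Both techniques~\eqref{e:techniques} are unsound for applicative
  bisimilarity in the pure call-by-value $\lambda$-calculus, in the
  lazy $\lambda$-calculus with a convergence test, and in call-by-name
  and call-by-value PCF (Theorem~\ref{t:main}). This is the main
  result.
\item The variant in which the answering term may be rewritten with
  bisimilarity is unsound even in PCF without recursion, where all
  terms terminate (Theorem~\ref{t:total}).
\item In the pure lazy $\lambda$-calculus, up-to-context becomes
  unsound when composed with a suitable compatible function
  (Theorem~\ref{t:cbn}). Hence neither there nor in the calculi of the
  first item is it below the companion.
\item Congruence of applicative bisimilarity does not imply the
  soundness of up-to-context alone, even for a deterministic language
  given by structural rules (Theorem~\ref{t:alone}).
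\end{enumerate}
We do not decide the soundness of $\ctx$ alone in the above
$\lambda$-calculi, nor that of the two particular
functions~\eqref{e:techniques} in the pure lazy calculus.

The main counterexample consists of two pairs of functions, $(F,F')$
and $(A,A')$. The functions in each pair behave alike on every argument
on which the left one is fast. On the other arguments, the right one
may diverge while the left one converges slowly. Nevertheless $F\,A$
converges quickly and $F'A'$ diverges. Every slow discrepancy can then
be rewritten, by expansion, into the pair $(F\,A,\,F'A')$, which is in
the contextual closure of the two pairs. The discrepancies thus justify
one another.

The difficulty is to make \emph{every} distinguishing argument slow,
however it is programmed. This calls for two lower bounds on running
times that hold for all terms. One is a quantitative sequentiality
argument, in the tradition of Plotkin's proof that parallel-or is not
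definable~\cite{Plo77}. The other uses truncated $\eta$-expansions of
the identity, a variant of the syntactic projections
of~\cite{Wad76,MST96}. A failure of up-to-bisimilarity-and-context was
known for a first-order operator with lookahead, designed for the
purpose~\cite{PS12}. Here the only operator needed in the context is
application.

In Section~\ref{s:back} we recall up-to techniques and fix the calculi.
Section~\ref{s:cbv} proves the main theorem. Sections~\ref{s:total}
and~\ref{s:cbn} deal with terminating calculi and with the pure lazy
calculus. Section~\ref{s:alone} contains the example for up-to-context
alone.

\subsection*{Notations}
We let $\R,\Sr$ range over binary relations, and write relational
composition by juxtaposition. A \emph{context} $C$ is a term with
numbered holes $[\cdot]_i$, each occurring any number of times. We
write $I$ for $\lambda x.x$, and $L^i(M)$ for $L\,(L\,(\cdots(L\,M)))$
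with $i$ occurrences of $L$.

\section{Applicative bisimilarity and up-to techniques}
\label{s:back}

\subsection{First-order bisimulation}

The material in this subsection is from~\cite{PS12,Pou16}; we use the
notations of~\cite[Section~2]{MPS21}. Fix an LTS with a silent action
$\tau$. We write $\Longrightarrow$ for the reflexive and transitive
closure of $\ts{\tau}$, and $P\ts{\hat\mu}P'$ when $P\ts{\mu}P'$, or
$\mu=\tau$ and $P=P'$.

\begin{definition}
  A pair $(P,Q)$ is in $\strongb(\R)$ if every transition $\ts{\mu}$ of
  one component is answered by a transition $\ts{\mu}$ of the other,
  the pair of derivatives being in $\R$. The function $\weakb$ is
  defined likewise, with answers
  $\Longrightarrow\ts{\hat\mu}\Longrightarrow$. Their greatest fixed
  points are \emph{strong bisimilarity} $\sim$ and \emph{weak
  bisimilarity} $\approx$. \emph{Expansion} $\gtrsim$ is the greatest
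  fixed point obtained when the right component answers with
  $\ts{\hat\mu}$ and the left one with
  $\Longrightarrow\ts{\mu}\Longrightarrow$. Its converse is $\lesssim$.
\end{definition}

We have ${\sim}\subseteq{\gtrsim}\subseteq{\approx}$. A monotone
function $f$ on relations is \emph{sound} if
$\R\subseteq\weakb(f(\R))$ implies $\R\subseteq{\approx}$. Given a
monotone function $\bb$, we say that $f$ is \emph{$\bb$-compatible} if
$f\circ\bb\subseteq\bb\circ f$. The largest $\bb$-compatible function
is the \emph{companion} $t_\bb$. We shall use the following facts.
\begin{itemize}
\item The functions below $t_\bb$ are closed under union and
  composition, and they include the constant function whose value is
  the greatest fixed point of $\bb$.
\item If $\R\subseteq\bb(t_\bb(\R))$, then $\R$ is contained in the
  greatest fixed point of $\bb$.
\item The function $\R\mapsto{\sim}\R{\sim}$ is $\weakb$-compatible.
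\end{itemize}

\subsection{The calculi}

The pure $\lambda$-terms are given by $M,N::=x\mid\lambda x.M\mid M\,N$,
and their values $V,W$ are the abstractions. Reduction $\red$ is
defined on closed terms. It is the closure under evaluation contexts
$E$ of the rules below.
\begin{itemize}
\item $\LaN$, the call-by-name (or lazy) calculus, has
  $E::=[\cdot]\mid E\,M$ and $(\lambda x.M)\,N\red M\{N/x\}$.
\item $\LaV$, the call-by-value calculus, has
  $E::=[\cdot]\mid E\,M\mid V\,E$ and $(\lambda x.M)\,V\red M\{V/x\}$.
\item $\LaS$ extends $\LaN$ with a sequential convergence
  test~\cite{AO93}, written $M;N$, with the evaluation contexts $E;N$
  and the rule $V;N\red N$.
\item PCF, by name or by value, is the simply typed version of $\LaN$
  or $\LaV$ over a type $\nat$. It has numerals, which are values; the
  operators $\mathsf{succ}$, $\mathsf{pred}$ and $\mathsf{ifz}$, which
  evaluate their first operand and then reduce in one step (with
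  $\mathsf{pred}~0\red0$); and recursion, with
  $\mu x.M\red M\{\mu x.M/x\}$. Terms are assumed to be well typed, and
  related terms to have the same type.
\end{itemize}
In each calculus a closed term either is a value or has exactly one
reduct. We write $M\Downarrow V$ if $M\red^*V$. The \emph{cost} $|M|$
is the length of this reduction, and is $\infty$ if $M$ diverges. The
\emph{outcome} of $M$ is $\bot$ if $M$ diverges, $\lambda$ if it
converges to an abstraction, and $n$ if it converges to the numeral
$n$. An \emph{argument} is a closed term in the by-name calculi, and a
closed value in the by-value ones.

We call $\LaV$, $\LaS$ and the two versions of PCF the \emph{calculi
with sequencing}. In them we use the following notations, where $z$ is
fresh.
\[
\begin{array}{l|ccc}
  & \ok & \Omega & M;N\\ \hline
  \LaV & I & (\lambda x.x\,x)(\lambda x.x\,x) & (\lambda z.N)\,M\\
  \LaS & I & (\lambda x.x\,x)(\lambda x.x\,x) & \text{primitive}\\
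  \text{PCF} & 0 & \mu x.x & \ifz{M}{N}{N}
\end{array}
\]
In all cases $M;N$ evaluates $M$, and then takes one step to $N$.
Sequencing associates to the right. In $\LaN$, the terms $\ok$ and
$\Omega$ are those of $\LaS$.

\subsection{The applicative transition system}

For $V=\lambda x.P$ we write $V\cdot L$ for $P\{L/x\}$. The states of
the \emph{applicative LTS} are the closed terms, and its transitions
are
\[
  M\ts{\tau}M'~\text{ if } M\red M',\qquad
  V\ts{L}V\cdot L~\text{ for each argument } L,\qquad
  n\ts{n}n~\text{ for each numeral } n,
\]
where $V$ ranges over abstractions. \emph{Applicative bisimilarity} is
$\approx$ on this LTS. The \emph{up-to-context} function is
\[
  \ctx(\R)\eqdef\{(C[M_1,\dots,M_k],\,C[N_1,\dots,N_k])\mid
  C \text{ closed and } (M_i,N_i)\in\R \text{ for all } i\}\enspace.
\]
The relation $\ctx(\R)$ contains $\R$ and the identity. Note that a
visible transition consumes the abstraction. With $V\ts{L}V\,L$
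instead, up-to-context would be unsound for a trivial reason, as
observed at the end of~\cite[Section~4]{MPS21}.

We only need the most elementary instances of $\sim$ and $\gtrsim$.

\begin{lemma}
  \label{l:steps}
  Any two divergent terms are strongly bisimilar. If $M\red^iZ$ and
  $N\red^jZ$ with $i\geq j$, then $M\gtrsim N$; if moreover $i=j$, then
  $M\sim N$.
\end{lemma}
\begin{proof}
  A term that reduces has a single transition, which is silent. This
  gives the first claim. For the others, consider the set of all pairs
  $(M,N)$ as in the statement. If $j>0$, the two silent transitions
  answer each other. If $i=0$, the terms are equal. If $i>j=0$, then
  $N=Z$ answers the step of $M$ by staying idle, and $M$ answers a
  transition of $N$ by first reducing to $Z$. The last case does not
  arise when $i=j$.
\end{proof}

\section{Call-by-value and other calculi with sequencing}
\label{s:cbv}

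Throughout this section we work in any one of the four calculi with
sequencing. We define the \emph{chains} $U_i$ and the \emph{truncated
$\eta$-expansions} $\eta_k(M)$ as follows, where $y$ is fresh:
\begin{align*}
  U_0&\eqdef\lambda y.\ok & \eta_0(M)&\eqdef\lambda y.\Omega\\
  U_{i+1}&\eqdef\lambda y.y\,U_i & \eta_{k+1}(M)&\eqdef\lambda y.M\,\eta_k(y)\enspace.
\end{align*}
Let $J\eqdef\lambda x.\eta_{20}(x)$. The counterexample is the relation
$\R_0\eqdef\{(A,A'),\,(F,F')\}$, where
\begin{align*}
  A&\eqdef\lambda g.\,(g\,U_3\,U_{20};~g\,U_{20}\,U_3;~\ok)
  &F&\eqdef\lambda x.\,(x\,I;~\ok)\\
  A'&\eqdef\lambda g.\,(g\,U_3\,U_{20};~g\,U_{20}\,U_3;~g\,U_{20}\,U_{20};~\ok)
  &F'&\eqdef\lambda x.\,(x\,I;~x\,J;~\ok)\enspace.
\end{align*}
These terms are typable in PCF. Let $T_0\eqdef\nat$ and
$T_{j+1}\eqdef T_j\to\nat$. Then $U_i$ has type $T_j$ whenever $j>2i$,
and $\eta_k(M)$ has type $T_j$ whenever $M$ has and $j>k$. We give $g$,
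$I$ and $J$ the type $T_{42}\to T_{42}$.

\begin{lemma}
  \label{l:compute}
  \leavevmode
  \begin{enumerate}
  \item\label{i:pingpong} $U_i\,U_j\Downarrow\ok$, with cost $2i+1$ if
    $i\leq j$, and $2j+2$ otherwise.
  \item\label{i:trunc} If $i,j\geq k$, then
    $\eta_k(U_i)\,U_j\red^*\Omega$.
  \item\label{i:D} $F\,A\Downarrow\ok$ with cost $22$; the term $F\,A'$
    converges; and $F'A'$ diverges.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Item~(\ref{i:pingpong}) follows from $U_{i+1}\,U_j\red U_j\,U_i$ and
  $U_0\,U_j\red\ok$. Item~(\ref{i:trunc}) follows by induction on $k$
  from
  \[
    \eta_{k+1}(U_{i+1})\,U_j\;\red\;U_{i+1}\,\eta_k(U_j)\;\red\;\eta_k(U_j)\,U_i\enspace.
  \]
  For~(\ref{i:D}), we have $|I\,U_3\,U_{20}|=8$ and
  $|I\,U_{20}\,U_3|=9$, so $|A\cdot I|=8+1+9+1=19$. Since
  $F\,A\red^2(A\cdot I);\ok$, we get $|F\,A|=22$.
  By~(\ref{i:pingpong}) the term $A'I$ converges, hence so does
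  $F\,A'$. By~(\ref{i:trunc}) the term $J\,U_{20}\,U_{20}$ diverges,
  hence so do $A'J$ and $F'A'$.
\end{proof}

We now show that an argument separating $A$ from $A'$, or $F$ from
$F'$, always costs at least $22$ steps on the left.

\subsection{Separating \texorpdfstring{$A$ from $A'$}{A from A'}}

The identity passes the two tests of $A$ cheaply, by letting the chains
run against each other. In doing so it learns nothing about their
lengths. A term that passes these two tests and fails the third must
find out that \emph{both} of its arguments are long. It must therefore
traverse a chain by itself three times during the first two tests.

\begin{lemma}
  \label{l:lower}
  Let $L$ be an argument such that the outcome of $L\,U_{20}\,U_{20}$
  differs both from that of $L\,U_3\,U_{20}$ and from that of
  $L\,U_{20}\,U_3$. Then
  $|L\,U_3\,U_{20}|+|L\,U_{20}\,U_3|\geq21$.
\end{lemma}
\begin{proof}
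  We run $L$ symbolically, disregarding types. We add constants
  $c^r_i$, for $r\in\{1,2\}$ and $i\geq0$, which we call \emph{probes}
  and count as values. The probe $c^r_i$ stands for the $r$-th argument
  with its $i$ outer layers removed. Given
  $(\ell_1,\ell_2)\in\{3,20\}^2$, we add the following reduction rules,
  where $N$ ranges over the arguments of the extended calculus:
  \[
  \begin{array}{lll}
    \text{(h)} & c^r_i\,N\red\ok & \text{if $N$ is a probe,}\\
    \text{(p)} & c^r_i\,N\red N\,c^r_{i+1} & \text{if $N$ is not a probe and } i<\ell_r,\\
    \text{(e)} & c^r_i\,N\red\ok & \text{if $N$ is not a probe and } i=\ell_r.
  \end{array}
  \]
  The \emph{run} $\rho(\ell_1,\ell_2)$ is the maximal reduction sequence
  from $L\,c^1_0\,c^2_0$. All the probes $c^r_i$ in it satisfy
  $i\leq\ell_r$.

  Replace each $c^r_i$ with $U_{\ell_r-i}$. This turns each step of the
  run into one or more steps of the reduction of
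  $L\,U_{\ell_1}U_{\ell_2}$; for (h) we use
  Lemma~\ref{l:compute}(\ref{i:pingpong}). The replacement also
  preserves and reflects being a value and being reducible. Hence the
  length of $\rho(\ell_1,\ell_2)$ is at most
  $|L\,U_{\ell_1}U_{\ell_2}|$, and the outcome of
  $L\,U_{\ell_1}U_{\ell_2}$ can be read off the run, a final probe
  counting as an abstraction.

  Call a step an \emph{$r$-read} if its redex is $c^r_3\,N$ with $N$ not
  a probe. Before the first $r$-read no probe $c^r_i$ with $i>3$ occurs,
  and the rule that applies does not depend on $\ell_r$. Thus
  $\rho(20,20)$ and $\rho(3,20)$ coincide until they both perform their
  first $1$-read, and coincide entirely if there is none. The same
  holds for $\rho(20,20)$, $\rho(20,3)$ and $2$-reads. By the
  hypothesis on outcomes, $\rho(20,20)$ contains both a $1$-read and a
  $2$-read.

  Next we count the steps that precede a read. Let $i\geq1$. The probe
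  $c^r_i$ is absent from the initial term. It is introduced only by a
  step (p) with head $c^r_{i-1}$, and then as the right-hand side of an
  application. Consider the property that all occurrences of $c^r_i$
  are right-hand sides of applications. It is preserved by every step,
  except possibly a $\beta$-step whose argument is $c^r_i$ itself.
  Indeed (h) and (e) erase their redex, (p) moves a term that is not a
  probe, and the remaining steps move, copy or erase whole subterms
  other than $c^r_i$. Therefore a step with head $c^r_i$ is preceded by
  a $\beta$-step with argument $c^r_i$, which is preceded by a step (p)
  with head $c^r_{i-1}$.

  We apply this for $i=3,2,1$. A prefix of a run that ends with an
  $r$-read contains steps with heads $c^r_0,c^r_1,c^r_2,c^r_3$ and
  $\beta$-steps with arguments $c^r_1,c^r_2,c^r_3$. These are seven
  distinct steps, and the steps for $r=1$ are distinct from those for
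  $r=2$.

  Suppose that in $\rho(20,20)$ the first $1$-read precedes the first
  $2$-read. Then $\rho(3,20)$ contains a $1$-read, so it has at least
  $7$ steps. The run $\rho(20,3)$ contains a $1$-read and a $2$-read,
  so it has at least $14$ steps. The other case is symmetric.
\end{proof}

\subsection{Separating \texorpdfstring{$F$ from $F'$}{F from F'}}

Here we show that a short computation cannot tell $I$ from $J$.

\begin{definition}
  \label{d:leq}
  For $k\geq0$, let $\leq_k$ be the least relation on open terms that
  relates each variable and numeral to itself, is preserved by all term
  constructors, and is closed under the rules
  \[
    (\eta)~~\frac{M\leq_kN\qquad j\geq k}{M\leq_k\eta_j(N)}
    \qquad\qquad
    (\mathrm{red})~~\frac{M\leq_kN'\qquad N\red N'\qquad M,N\text{ closed}}{M\leq_kN}\enspace.
  \]
\end{definition}

The following facts hold by immediate inductions. The relation $\leq_k$
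is reflexive and contains $\leq_{k+1}$. If $M\leq_kN$ then the free
variables of $N$ are free in $M$. Finally, $\leq_k$ is
\emph{substitutive}: if $P\leq_kQ$ and $L\leq_kL'$ with $L,L'$ closed,
then $P\{L/x\}\leq_kQ\{L'/x\}$.

\begin{lemma}
  \label{l:leq}
  The following hold for closed terms.
  \begin{enumerate}
  \item\label{i:val} If $V\leq_kN$, then $N\Downarrow W$ for some $W$
    with $V\leq_kW$, and $V$ and $W$ have the same outcome.
  \item\label{i:app} If $V\leq_{k+1}N$ and $V$ is an abstraction, then
    $N$ converges to an abstraction $W$ such that
    $V\cdot L\leq_kW\cdot L'$ for all arguments $L\leq_kL'$.
  \item\label{i:step} If $M\leq_{k+1}N$ and $M\red M'$, then
    $M'\leq_kN$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Each item is proved by induction on the derivation.

  (\ref{i:val}) With a constructor rule, $V$ and $N$ are two
  abstractions or the same numeral. With $(\eta)$, $N$ is an
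  abstraction, and so is $V$; in PCF this is because $V$ has a function
  type. In both cases we take $W=N$. With (red) we use the induction
  hypothesis.

  (\ref{i:app}) With the rule for abstraction we use substitutivity,
  and with (red) the induction hypothesis. With $(\eta)$ we have
  $N=\eta_{j+1}(N_0)$, where $j\geq k$ and $V\leq_{k+1}N_0$. Take
  $W=\lambda y.N_0\,\eta_j(y)$, and let $N_0\Downarrow W_0$ be given by
  the induction hypothesis. Then
  \[
    W\cdot L'\;=\;N_0\,\eta_j(L')\;\red^*\;W_0\cdot\eta_j(L')\enspace.
  \]
  Since $\eta_j(L')$ is an argument and $L\leq_k\eta_j(L')$, we have
  $V\cdot L\leq_kW_0\cdot\eta_j(L')$. We conclude with (red).

  (\ref{i:step}) With $(\eta)$ or (red), we apply the induction
  hypothesis and then the same rule. We do likewise with a constructor
  rule when the step takes place in a proper subterm. There remain the
  constructor rules where $M$ itself is the redex. By (red), it
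  suffices to find a reduct $N'$ of $N$ with $M'\leq_kN'$.
  \begin{itemize}
  \item Let $M=V\,L$ and $N=N_1N_2$, with $V\leq_{k+1}N_1$ and
    $L\leq_{k+1}N_2$. By name, let $L'=N_2$. By value, let $L'$ be the
    value of $N_2$ given by~(\ref{i:val}). With $N_1\Downarrow W$ given
    by~(\ref{i:app}), we have $N\red^*W\cdot L'$ and
    $V\cdot L\leq_kW\cdot L'$.
  \item Let $M$ be a redex for the convergence test, $\mathsf{succ}$,
    $\mathsf{pred}$ or $\mathsf{ifz}$. By~(\ref{i:val}), the first
    operands of $M$ and $N$ have the same outcome. So $N$ reduces to
    the corresponding branch, or to the same numeral as $M$.
  \item Let $M=\mu x.P$ and $N=\mu x.Q$. Then $N\red Q\{N/x\}$, and we
    use substitutivity.\qedhere
  \end{itemize}
\end{proof}

\begin{lemma}
  \label{l:approx}
  Let $L$ be an argument with $|L\,I|\leq20$. Then $L\,I$ and $L\,J$
  have the same outcome.
\end{lemma}
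\begin{proof}
  We have $I\leq_{20}J$, hence $L\,I\leq_{20}L\,J$. Let
  $L\,I\Downarrow V$. At most $20$ uses of
  Lemma~\ref{l:leq}(\ref{i:step}) give $V\leq_0L\,J$, and
  Lemma~\ref{l:leq}(\ref{i:val}) applies.
\end{proof}

\subsection{Unsoundness}

\begin{lemma}
  \label{l:cases}
  For every $(V,W)\in\R_0$ and every argument $L$, one of the following
  holds:
  \begin{enumerate}
  \item[(a)] $V\cdot L$ and $W\cdot L$ both diverge;
  \item[(b)] $V\cdot L$ and $W\cdot L$ both converge to $\ok$;
  \item[(c)] $V\cdot L$ converges to $\ok$ with cost at least $22$, and
    $W\cdot L$ diverges.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Each of the two terms diverges or converges to $\ok$, and if
  $W\cdot L$ converges then so does $V\cdot L$. So suppose that
  $V\cdot L$ converges and $W\cdot L$ diverges.

  For $(A,A')$, this means that $L\,U_3\,U_{20}$ and $L\,U_{20}\,U_3$
  converge and $L\,U_{20}\,U_{20}$ diverges. Lemma~\ref{l:lower} gives
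  $|A\cdot L|\geq21+2$. For $(F,F')$, it means that $L\,I$ converges
  and $L\,J$ diverges. Lemma~\ref{l:approx} gives $|L\,I|\geq21$, hence
  $|F\cdot L|\geq22$.
\end{proof}

\begin{theorem}
  \label{t:main}
  In $\LaV$, in $\LaS$, and in call-by-name and call-by-value PCF, we
  have $\R_0\not\subseteq{\approx}$, whereas
  \[
    \R_0\subseteq\strongb\big({\gtrsim}\;\ctx(\R_0)\;{\lesssim}\big)
    \qquad\text{and}\qquad
    \R_0\subseteq\strongb\big({\approx}\;\cup\;{\sim}\,\ctx(\R_0)\,{\sim}\big)\enspace.
  \]
  Consequently the functions $\R\mapsto{\gtrsim}\,\ctx(\R)\,{\lesssim}$
  and $\R\mapsto{\sim}\,\ctx(\R)\,{\sim}$ are both unsound for
  applicative bisimilarity.
\end{theorem}
\begin{proof}
  By Lemma~\ref{l:compute}(\ref{i:D}), $F\cdot A'$ converges and
  $F'\cdot A'$ diverges, so $F\not\approx F'$.

  The only transitions of a pair $(V,W)\in\R_0$ are
  $V\ts{L}V\cdot L$ and $W\ts{L}W\cdot L$, which answer each other. We
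  follow the cases of Lemma~\ref{l:cases}, using Lemma~\ref{l:steps}:
  \[
  \begin{array}{lrcccccl}
    \text{(a)}\quad & V\cdot L&\gtrsim&\Omega&\ctx(\R_0)&\Omega&\lesssim&W\cdot L\\
    \text{(b)} & V\cdot L&\gtrsim&\ok&\ctx(\R_0)&\ok&\lesssim&W\cdot L\\
    \text{(c)} & V\cdot L&\gtrsim&F\,A&\ctx(\R_0)&F'A'&\lesssim&W\cdot L\enspace.
  \end{array}
  \]
  In the last line the context is $[\cdot]_1[\cdot]_2$, and the two
  expansions hold by Lemma~\ref{l:compute}(\ref{i:D}). This proves the
  first inclusion, and with it the unsoundness of the first function.

  For the second inclusion, in cases (a) and (b) we have
  $V\cdot L\approx W\cdot L$. In case (c) let
  $C\eqdef\ok;\cdots;\ok;[\cdot]_1[\cdot]_2$, with $|V\cdot L|-22$
  occurrences of $\ok$. Then $V\cdot L\sim C[F,A]$ and
  $C[F',A']\sim W\cdot L$. Finally let $\R_1\eqdef\R_0\cup{\approx}$.
  Since ${\approx}\subseteq\weakb(\approx)$ and
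  ${\approx}\subseteq\ctx(\R_1)$, we obtain
  $\R_1\subseteq\weakb({\sim}\,\ctx(\R_1)\,{\sim})$. So the second
  function is unsound too.
\end{proof}

The relation $\R_0$ contains only values, and no silent step is played
from it. The theorem therefore applies equally to the big-step
presentation of applicative bisimulation. More generally, no
reformulation of the game can accommodate both $\ctx$ and $\sim$, as
long as it asks no more of two functions than to be related on
identical arguments.

\begin{corollary}
  \label{c:companion}
  In a calculus with sequencing, let $\bb$ be a monotone function on
  relations on closed terms whose greatest fixed point is $\approx$.
  Suppose that $(V,W)\in\bb(\Sr)$ whenever $V$ and $W$ are abstractions
  with $(V\cdot L,W\cdot L)\in\Sr$ for all arguments $L$. Then $\ctx$
  and $\R\mapsto{\sim}\R{\sim}$ are not both below $t_\bb$. In
  particular, $\ctx$ is contained in no $\weakb$-compatible function.
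\end{corollary}
\begin{proof}
  If both were below $t_\bb$, then $t_\bb(\R_0)$ would contain
  ${\approx}\cup{\sim}\,\ctx(\R_0)\,{\sim}$. Theorem~\ref{t:main} would
  give $\R_0\subseteq\bb(t_\bb(\R_0))$, hence
  $\R_0\subseteq{\approx}$, a contradiction. For $\bb=\weakb$, the
  second function is compatible.
\end{proof}

\begin{remark}
  The failure is not confined to $\R_0$. In $\LaV$ or $\LaS$, take any
  closed abstraction $\lambda x.P$, and let
  $V\eqdef\lambda x.(\ok;\cdots;\ok;P)$ with $23$ occurrences of $\ok$.
  Then $V\approx\lambda x.P$. For every argument $L$ we have
  $V\cdot L\sim(F\,A;P\{L/x\})$ and $(F'A';P\{L/x\})\sim\Omega$. So both
  inclusions of Theorem~\ref{t:main} still hold when
  $(V,\lambda x.\Omega)$ is added to $\R_0$. Either technique would thus
  allow one to conclude that all values are bisimilar.
\end{remark}

\begin{remark}
  In the transition systems of~\cite{MPS21}, a state records a sequence
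  $\Gamma$ of values, and a label $(i,C)$ applies $\Gamma_i$ to
  $C[\Gamma]$. It is instructive to see how they reject the pair of
  environments $(A,F)$ and $(A',F')$. The label $(2,[\cdot]_1)$ leads to
  the terms $F\cdot A$ and $F'\cdot A'$. The first has cost $21$, one
  step too few to be rewritten into $F\,A$. If labels were restricted to
  contexts without holes, then Lemma~\ref{l:cases} would cover all
  transitions, and the pair would be accepted. So it is the holes in the
  labels, and not the recording of values, that make the
  techniques~\eqref{e:techniques} sound there.
\end{remark}

\section{Terminating calculi}
\label{s:total}

The first technique in~\eqref{e:techniques} has a common one-sided
variant~\cite{SW01,PS12}, where the answering term may be rewritten
with $\approx$. Call $\R$ a \emph{one-sided bisimulation up to
expansion and context} if it is symmetric and, whenever $(M,N)\in\R$
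and $M\ts{\mu}M'$, there is $N'$ such that
\[
  N\Longrightarrow\ts{\hat\mu}\Longrightarrow N'
  \qquad\text{and}\qquad
  M'\;{\gtrsim}\;\ctx(\R)\;{\approx}\;N'\enspace.
\]
This variant fails even without divergence.

\begin{theorem}
  \label{t:total}
  In PCF without recursion, by name or by value, there is a one-sided
  bisimulation up to expansion and context that is not contained in
  $\approx$.
\end{theorem}
\begin{proof}
  All terms of this calculus terminate. Take the terms of
  Section~\ref{s:cbv}, now reading $\Omega$ as the numeral $1$ and $M;N$
  as $\ifz{M}{N}{1}$. The proofs of
  Lemma~\ref{l:compute}(\ref{i:pingpong}--\ref{i:trunc}) and of
  Lemmas~\ref{l:lower}, \ref{l:leq} and~\ref{l:approx} use neither the
  behaviour of $\Omega$ nor the encoding of sequencing, so they still
  apply. As before $F\,A\Downarrow0$ with cost $22$ and
  $F\,A'\Downarrow0$, whereas now $F'A'\Downarrow1$. Hence
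  $F\not\approx F'$.

  We check $\R\eqdef\R_0\cup\R_0^{-1}$. Let $(V,W)\in\R_0$ and let $L$
  be an argument. If $V\cdot L$ and $W\cdot L$ have the same value, they
  are bisimilar and we are done in both directions. Otherwise
  $V\cdot L\Downarrow0$ and $W\cdot L\Downarrow1$: the tests made by $V$
  return $0$, and the additional test made by $W$ does not.
  Lemmas~\ref{l:lower} and~\ref{l:approx} give $|V\cdot L|\geq22$, as in
  Lemma~\ref{l:cases}. Because of the additional test,
  $|W\cdot L|\geq23$. Writing $\neg M$ for $\ifz{M}{1}{0}$, we obtain
  \[
    V\cdot L\gtrsim F\,A~~\ctx(\R)~~F'A'\approx W\cdot L
    \qquad\text{and}\qquad
    W\cdot L\gtrsim\neg(F\,A)~~\ctx(\R)~~\neg(F'A')\approx V\cdot L\enspace.
    \qedhere
  \]
\end{proof}

\section{Call-by-name \texorpdfstring{$\lambda$}{lambda}-calculus}
\label{s:cbn}

In $\LaN$ a term cannot run a test and then discard its result, so the
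terms of Section~\ref{s:cbv} are not available. We show that
up-to-context still does not combine with the first-order techniques.
We use the \emph{approximants} of weak bisimilarity: $\approx_0$ is the
total relation, and ${\approx_{n+1}}\eqdef\weakb(\approx_n)$. They form
a decreasing sequence, and they all contain $\approx$.

\begin{lemma}
  \label{l:rounds}
  Let $c=\min(|M|,|N|)$. Suppose that either $c\geq n$, or else $c<n$,
  $M\Downarrow V$, $N\Downarrow W$, and
  $V\cdot L\approx_{n-c-1}W\cdot L$ for all arguments $L$. Then
  $M\approx_nN$.
\end{lemma}
\begin{proof}
  By induction on $n$, the case $n=0$ being trivial. A silent challenge
  is answered by staying idle. This decreases $c$ by at most one, so the
  new pair satisfies the hypothesis for $n-1$. If there is a visible
  challenge then $c=0$, and the hypothesis provides the answer.
\end{proof}

By name, an $\eta$-expansion converges even if the expanded term does
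not. We hide this difference behind a delay of six steps. In this
section we keep the chains $U_i$ and redefine the other terms:
\begin{align*}
  \eta_0(M)&\eqdef I^6(\lambda y.\Omega)
  & \eta_{k+1}(M)&\eqdef I^6(\lambda y.M\,\eta_k(y))
  & J&\eqdef\lambda x.\eta_6(x)\\
  A&\eqdef\lambda g.g^3(\ok)
  & A'&\eqdef\lambda g.g^3(g\,U_6\,U_6)\\
  F&\eqdef\lambda x.x\,I
  & F'&\eqdef\lambda x.x\,J\enspace.
\end{align*}
The relations $\leq_k$ are those of Definition~\ref{d:leq}, with the
new $\eta_j$. Items~(\ref{i:app}) and~(\ref{i:step}) of
Lemma~\ref{l:leq} hold with the same proofs. Indeed in $\LaN$ these
proofs do not use item~(\ref{i:val}), and they only need
$\eta_{j+1}(N)\Downarrow\lambda y.N\,\eta_j(y)$. Likewise
Lemma~\ref{l:compute}(\ref{i:pingpong}--\ref{i:trunc}) still holds.

\begin{lemma}
  \label{l:cbn:F}
  If $M\leq_kN$ with $M,N$ closed and $k\leq6$, then $M\approx_kN$. In
  particular $F\approx_7F'$.
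\end{lemma}
\begin{proof}
  We first show, by induction on $|N|$, that $M\leq_kN$ and $|N|<6$
  imply $|M|\leq|N|$. Write $M=M_0M_1\cdots M_r$ and
  $N=N_0N_1\cdots N_r$, where $M_i\leq_kN_i$ for all $i$ and the last
  rule for $M_0\leq_kN_0$ is not the rule for application. That rule is
  not $(\eta)$, since otherwise $|N|\geq6$. If it is (red), then
  $N\red N'$ with $M\leq_kN'$, and the induction hypothesis applies. If
  it is the rule for abstraction, then either $r=0$ and both terms are
  values, or both make a $\beta$-step and remain related by
  substitutivity.

  We now prove the lemma by induction on $k$, using
  Lemma~\ref{l:rounds}. Suppose $c=\min(|M|,|N|)<k$. By the above,
  $c=|M|$. Let $M\Downarrow V$. Lemma~\ref{l:leq}(\ref{i:step}) gives
  $V\leq_{k-c}N$. Lemma~\ref{l:leq}(\ref{i:app}) then gives
  $N\Downarrow W$ with $V\cdot L\leq_{k-c-1}W\cdot L$ for all $L$, and
  the induction hypothesis applies.

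  The last claim follows since $L\,I\leq_6L\,J$ for all arguments $L$.
\end{proof}

\begin{lemma}
  \label{l:cbn:A}
  $A\approx_7A'$.
\end{lemma}
\begin{proof}
  Let $L$ be an argument, and put $Z\eqdef\ok$ and
  $Z'\eqdef L\,U_6\,U_6$. We must show $L^3(Z)\approx_6L^3(Z')$. There
  are three cases.
  \begin{enumerate}
  \item $L=I$. Both terms converge to $\ok$, so they are bisimilar.
  \item $L=\lambda v.v\,P_1\cdots P_j$ with $j\geq1$. After three steps,
    the two terms become $Z$ and $Z'$ applied to at least three
    arguments. A step lowers the number of such arguments by at most
    one. So both terms have cost at least $6$, and
    Lemma~\ref{l:rounds} applies.
  \item $L$ is of neither form. Let $P$ range over terms with no free
    variable other than $u$, and say that $P$ is \emph{blocked} if it
    has the form $u\,P_1\cdots P_j$ with $j\geq0$. Let $\Sr_n$ be the
    set of pairs
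    \[
      \big(P\{L^i(Z)/u\},~P\{L^i(Z')/u\}\big)
    \]
    such that either $n\leq2i$, or $n=2i+1$ and $P$ is not blocked. We
    show that $\Sr_{n+1}\subseteq\strongb(\Sr_n)$.

    If $P$ is not blocked, the two terms have the same transitions.
    These lead to the corresponding instances of a common term $P'$, and
    $n\leq2i$.

    If $P$ is blocked, then $n+1\leq2i$, so $i\geq1$. The same pair is
    described by the index $i-1$ and the term $P\{L\,u/u\}$, which has
    the form $L\,u\,Q_1\cdots Q_j$. This term makes a step to some $P'$.
    Since $L$ is closed and is of neither of the previous forms, $P'$ is
    not blocked. As $n\leq2(i-1)+1$, the derivatives are in $\Sr_n$.

    Hence $\Sr_n\subseteq{\approx_n}$ for all $n$. Taking $P=u$ and
    $i=3$ gives $(L^3(Z),L^3(Z'))\in\Sr_6$.\qedhere
  \end{enumerate}
\end{proof}

The function $f$ in the next proof is adapted from the description of
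the companion by approximants, due to Parrow and Weber~\cite{PW16}.

\begin{theorem}
  \label{t:cbn}
  In $\LaN$, the approximant $\approx_7$ is not a congruence, and there
  is a $\weakb$-compatible function $f$ such that $f\circ\ctx$ is
  unsound. Hence $\ctx$ is contained in no $\weakb$-compatible function.
\end{theorem}
\begin{proof}
  Let $\R\eqdef\{(A,A'),(F,F')\}$. By Lemmas~\ref{l:cbn:F}
  and~\ref{l:cbn:A} we have $\R\subseteq{\approx_7}$. On the one hand,
  \[
    F\,A\,I\;\red^2\;I^3(\ok)\,I\;\red^3\;\ok\,I\;\red\;I\enspace.
  \]
  On the other hand, $F'A'I\red^2J^3(J\,U_6\,U_6)\,I$. Since
  $J\,M\,N\red^*M\,\eta_5(N)$ for all closed $M$ and $N$, this term
  reduces to $J\,U_6\,U_6\,N$ for some $N$, which diverges by
  Lemma~\ref{l:compute}(\ref{i:trunc}). Six silent challenges and a
  visible one thus show that $F\,A\,I\not\approx_7F'A'I$. So
  $\ctx(\R)\not\subseteq{\approx_7}$. Moreover $F\,A'I$ converges, so
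  $F\not\approx F'$.

  Let $f(\Sr)\eqdef{\approx_n}$ if $n$ is the largest integer with
  $\Sr\subseteq{\approx_n}$, and $f(\Sr)\eqdef\emptyset$ if there is no
  largest one. This function is monotone. If $f(\Sr)={\approx_n}$, then
  $\weakb(\Sr)\subseteq{\approx_{n+1}}$, hence
  $f(\weakb(\Sr))\subseteq{\approx_{n+1}}=\weakb(f(\Sr))$. If $\Sr$ is
  contained in all approximants, then so is $\weakb(\Sr)$, and
  $f(\weakb(\Sr))=\emptyset$. So $f$ is compatible.

  Since $\ctx(\R)\not\subseteq{\approx_7}$, we have
  ${\approx_6}\subseteq f(\ctx(\R))$. Therefore
  $\R\subseteq\weakb(\approx_6)\subseteq\weakb(f(\ctx(\R)))$, and
  $f\circ\ctx$ is unsound. If $\ctx$ were below $t_\weakb$, then
  $f\circ\ctx$ would be below $t_\weakb$ too, and hence sound.
\end{proof}

\section{An example for up-to-context alone}
\label{s:alone}

Congruence of applicative bisimilarity can be proved for whole classes
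of languages from the shape of their rules~\cite{How96,GMSTU23}. One
may ask whether such a general theorem could at least cover $\ctx$
alone. We give a deterministic language, with positive structural rules
and no lookahead, in which $\ctx$ is unsound. It has three sorts:
\[
  \text{data } V::=x\mid\mathsf a\mid\mathsf h(V)
  \qquad
  \text{functions } K::=\lambda x.P
  \qquad
  \text{programs } P::=\ok\mid\fst(V)\mid\snd(V)\mid K\,V\enspace.
\]
A datum is a lazy pair of programs, and its components are given by
transitions labelled $1$ and $2$. Let $G\eqdef\lambda x.\fst(x)$ and
$H\eqdef\lambda x.\fst(\mathsf h(x))$. The transitions of closed terms
are:
\begin{gather*}
  \mathsf a\ts{1}\ok\qquad
  \mathsf a\ts{2}G\,\mathsf a\qquad
  \mathsf h(V)\ts{1}\snd(V)\qquad
  \mathsf h(V)\ts{2}H\,\mathsf h(\mathsf a)\\[1ex]
  \ok\ts{\checkmark}\ok\qquad
  \lambda x.P\ts{V}P\{V/x\}\qquad
  \frac{V\ts{1}P}{\fst(V)\ts{\tau}P}\qquad
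  \frac{V\ts{2}P}{\snd(V)\ts{\tau}P}\qquad
  \frac{K\ts{V}P}{K\,V\ts{\tau}P}\enspace.
\end{gather*}
A program $P$ converges if $P\Longrightarrow\ok$. Relations only relate
terms of the same sort.

\begin{theorem}
  \label{t:alone}
  In this language $\approx$ is a congruence, and $\ctx$ is unsound.
\end{theorem}
\begin{proof}
  The programs $\fst(\mathsf a)$, $\snd(\mathsf a)$ and
  $\fst(\mathsf h(\mathsf a))$ converge. Because of the cycle
  \[
    H\,\mathsf h(\mathsf a)\ts{\tau}\fst(\mathsf h(\mathsf h(\mathsf a)))
    \ts{\tau}\snd(\mathsf h(\mathsf a))\ts{\tau}H\,\mathsf h(\mathsf a)\enspace,
  \]
  all other closed programs of the form $\fst(V)$ or $\snd(V)$ diverge.

  Interpret data in $\{0,1,2\}$, with $\mathsf a$ as $0$ and
  $\mathsf h$ as $d\mapsto\min(d+1,2)$. Interpret programs as truth
  values, with $\ok$ as true, $\fst$ as the predicate $d\leq1$, and
  $\snd$ as the predicate $d=0$. Abstraction and application have their
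  set-theoretic meaning. By induction on the number of applications in
  it, a closed program converges iff its interpretation is true. Two
  closed programs are bisimilar iff both converge or both diverge, and
  each of $0,1,2$ interprets a closed datum. It follows that two closed
  terms of any sort are bisimilar iff they have the same
  interpretation. So $\approx$ is a congruence.

  Now let
  \[
    \R\eqdef\{(G,H),~(\mathsf a,\mathsf h(\mathsf a))\}\cup\{(\ok,P)\mid P\text{ converges}\}\enspace.
  \]
  We show that $\R\subseteq\weakb(\ctx(\R))$. The pairs $(\ok,P)$ form a
  weak bisimulation. The pair $(\mathsf a,\mathsf h(\mathsf a))$ leads
  to $(\ok,\snd(\mathsf a))\in\R$ with label $1$, and to
  $(G\,\mathsf a,H\,\mathsf h(\mathsf a))\in\ctx(\R)$ with label $2$.
  Every closed datum has the form $\mathsf h^i(\mathsf a)$. With this
  label, $(G,H)$ leads to $(C[\mathsf a],C[\mathsf h(\mathsf a)])$, where
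  $C=\fst(\mathsf h^i([\cdot]_1))$. However
  $\mathsf a\not\approx\mathsf h(\mathsf a)$.
\end{proof}

\section{Conclusions}
\label{s:conc}

We have shown that the usual forms of reasoning up to context are
unsound for applicative bisimilarity, already in the pure call-by-value
$\lambda$-calculus and in PCF. In these calculi, and in the lazy ones,
the theory of compatible functions for weak bisimilarity cannot be
extended with up-to-context on the applicative LTS. Applicative and
environmental bisimulations define the same equivalence on pure terms,
but they do not support the same proof methods. The richer labels of
the translations in~\cite{MPS21} are thus needed even in the absence of
side effects.

Theorem~\ref{t:main} uses expansion to replace a slow computation with
an unrelated one that has the same result. It says nothing about
techniques that only let a derivative reduce. It also depends on
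sequencing, and we do not know whether the compatible function of
Theorem~\ref{t:cbn} can be replaced with up-to-expansion. Finally, both
lower bounds assume that the argument behaves in the same way in every
test. It would be interesting to know whether the
techniques~\eqref{e:techniques} also fail with nondeterministic or
probabilistic choice.

\end{document}
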